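\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\BMO}{\mathbf{BMO}}
\newcommand{\wV}{\widetilde V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Square Roots, Riesz Transforms and Commutators\\
Associated to Schr\"odinger Operators\\ with Complex Potentials}
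\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}\quad We study $P=-\Delta+V(x)$ on $\R^n$, where $V$ is complex valued and locally integrable, assuming only that $P$ is accretive. We prove that $P^{1/2}$ and $P^{*1/2}$ have the same domain and equivalent norms, with an absolute constant. Thus Kato's square root conjecture holds for this whole class, although $P$ need not be sectorial. If $\re V$ is subcritical we identify the domain: the imaginary part of $V$ acts as a nonnegative potential, which in general is much smaller than $|\im V|$. If $\re V\ge0$, the Riesz transform $\nabla P^{-1/2}$ is of weak type $(1,1)$ with an absolute constant, and its commutators with $\BMO$ functions are bounded on $L^p$ for $1<p<2$. No condition is imposed on the size, sign or smoothness of $\im V$.

{\bf 2020 MS Classification:} 42B20, \ 35J10, \ 47B44, \ 47B47

\section{Introduction}
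Let $P=-\Delta+V(x)$ be a Schr\"odinger operator on $\R^n$, $n\ge1$, whose potential is complex valued and locally integrable. We write $W=\im V$. Our only standing hypothesis is that, for some $0\le\delta\le1$,
\begin{equation}\label{acc}
\fa(f):=\int\big(|\nabla f|^2+\re V\,|f|^2\big)dx\ \ge\ \delta\int|\nabla f|^2dx,\qquad f\in C_c^\infty(\R^n).
\end{equation}
For $\delta=0$ this says that $P$ is accretive on test functions. If $\re V\ge0$ it holds with $\delta=1$. We are interested in the Riesz transforms $T_1=P^{-1}V$, $T_2=P^{-1/2}|V|^{1/2}$, $T_3=P^{-1/2}\nabla$, and in the commutators $[b,T_j]=bT_j-T_jb$ with $b\in\BMO(\R^n)$.

The operator $P$ is defined on $L^2(\R^n)$ by the Feynman--Kac formula
\begin{equation}\label{FK}
e^{-tP}f(x)=\E_x\Big[\exp\Big(-\int_0^tV(X_s)ds\Big)f(X_t)\Big],
\end{equation}
where $X$ is the Brownian motion generated by $\Delta$. It is maximal accretive (Lemma \ref{lFK}). Operators with such singular complex potentials were studied by Brezis and Kato \cite{BK}.

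\begin{remark}\label{r1}
For bounded $V$, (\ref{FK}) gives the usual operator with domain $H^2$. For $V\ge0$ it gives the form sum (see \cite{SI}). In that case $C_c^\infty$ is a form core, and
\begin{equation}\label{sa}
\|P^{1/2}f\|_2^2=\|\nabla f\|_2^2+\|V^{1/2}f\|_2^2,\qquad \dom P^{1/2}=H^1\cap L^2(Vdx).
\end{equation}
\end{remark}

Much is known when $V\ge0$. Let $B_q$ be the class of $V\ge0$ with $(\frac1{|B|}\int_BV^q)^{1/q}\le\frac C{|B|}\int_BV$ for all balls $B$, and let $p'$ be the exponent conjugate to $p$.

\begin{theorem}[Shen \cite{SH}; Guo, Li and Peng \cite{GLP}]\label{tA}
Let $n\ge3$, $0\not\equiv V\in B_q$, $q\ge n/2$, and $b\in\BMO$. Then $T_j$ and $[b,T_j]$ are bounded on $L^p$ for $q'\le p<\infty$ if $j=1$, for $(2q)'\le p<\infty$ if $j=2$, and for $p_0'\le p<\infty$ if $j=3$ and $1/p_0=1/q-1/n>0$.
\end{theorem}

\begin{theorem}[Sikora \cite{SK}; Duong, Ouhabaz and Yan \cite{DOY}; Duong and Yan \cite{DY}]\label{tB}
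Let $0\le V\in L^1_{loc}$, $b\in\BMO$ and $j=2,3$. Then $T_j^*$ is of weak type $(1,1)$, and $[b,T_j]$ is bounded on $L^p$ for $2<p<\infty$.
\end{theorem}

See \cite{AB} for $q<n/2$, \cite{BHS} for a larger class of symbols, and \cite{OU} for weak type bounds that do not depend on $n$.

Theorem \ref{tB} starts from the identity (\ref{sa}). For complex $V$ there is no such identity, and already the $L^2$ bound for $T_3$ is a case of the square root problem. Kato \cite{KA} proved that $\dom\Lambda^\alpha=\dom\Lambda^{*\alpha}$ for every maximal accretive $\Lambda$ and $\alpha<1/2$, and raised the question of $\alpha=1/2$. Lions \cite{LI} found a counterexample, and McIntosh \cite{MC} found a sectorial one. For elliptic operators in divergence form the answer is positive \cite{AHLMT}. Complex potentials were included by Gesztesy, Hofmann and Nichols \cite{GHN} when they are small perturbations of the principal part. Bailey \cite{BA} treated potentials with values in a sector $|\arg z|\le\omega<\pi/2$ and modulus in a class containing $B_2$; see also Morris and Turner \cite{MT}. These papers allow rough second order coefficients, which we do not consider, but they all concern sectorial forms. The form of $-\Delta+iW$ is in general not sectorial.

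Our first result settles the problem for every accretive Schr\"odinger operator with a locally integrable potential.

\begin{theorem}\label{t1}
Suppose (\ref{acc}) holds with $\delta\ge0$. Then $\dom P^{1/2}=\dom P^{*1/2}$, and for $f$ in this space
$$\|P^{*1/2}f\|_2+\|(-\Delta+\re V)^{1/2}f\|_2\le C\|P^{1/2}f\|_2 .$$
If $\delta>0$, then $\|\nabla f\|_2\le C\delta^{-1/2}\|P^{1/2}f\|_2$. The constant $C$ is absolute.
\end{theorem}

One might expect the common domain to be $H^1\cap L^2(|V|dx)$. This is false, because oscillations of $W$ cancel. The following notion measures what is left.

\begin{definition}\label{d1}
A function $U\ge0$ is an effective potential of $W$ if $U=|\nabla\psi|^2+|\mu|$, where $\psi\in H^1_{loc}$ and $\mu\in L^1_{loc}$ are real and
$$W=-\Delta\psi+\mu,\qquad|\psi|\le1,\qquad\psi\mu\ge\tfrac12|\mu|.$$
\end{definition}

If $W\ge0$ we can take $\psi=1$ and $U=W$. If $W=\alpha\sin(\omega x_1)$ with $|\alpha|\le\omega^2$, we can take $\mu=0$ and $U=\alpha^2\omega^{-2}\cos^2(\omega x_1)$.

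\begin{theorem}\label{t2}
Every real $W\in L^1_{loc}$ has an effective potential. Let $U$ be any one of them, put $\wV=\re V+U$, and suppose $\delta>0$. Then $\dom P^{1/2}=\dom(-\Delta+\wV)^{1/2}$ and
$$\|P^{1/2}f\|_2\sim\|(-\Delta+\wV)^{1/2}f\|_2,$$
with constants depending only on $\delta$. In particular, if $\re V\ge0$, then with absolute constants
\begin{equation}\label{main}
\|P^{1/2}f\|_2^2\sim\|\nabla f\|_2^2+\|\wV^{1/2}f\|_2^2 .
\end{equation}
\end{theorem}

With (\ref{main}) in place of (\ref{sa}), the $L^p$ theory extends to complex potentials. Put $\widetilde T_2=P^{-1/2}\wV^{1/2}$. For $V\ge0$ and $U=0$ this is $T_2$.

\begin{theorem}\label{t3}
Suppose $\re V\ge0$, and let $T$ be $\widetilde T_2$ or $T_3$. Then\\
(i) $T^*$ is of weak type $(1,1)$ with an absolute constant, and for $2\le p<\infty$ we have $\|Tf\|_p\le C_p\|f\|_p$ with $C_p$ independent of $n$ and $V$;\\
(ii) for $b\in\BMO$ and $2<p<\infty$,
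$$\|[b,T]f\|_p\le C_{n,p}\|b\|_{\BMO}\|f\|_p .$$
\end{theorem}

Taking adjoints and replacing $V$ by $\overline V$, we see that $\nabla P^{-1/2}$ and $\wV^{1/2}P^{-1/2}$ are bounded on $L^p$ for $1<p\le2$, and their commutators for $1<p<2$.

Theorem \ref{t2} also reduces some spectral questions about $P$ to the self-adjoint case.

\begin{corollary}\label{c1}
Suppose $\delta>0$. The following hold with constants depending only on $\delta$.\\
(i) $P$ has compact resolvent if and only if $-\Delta+\wV$ has.\\
(ii) $\inf\{\|Pf\|_2:f\in\dom P,\ \|f\|_2=1\}\sim\inf\spec(-\Delta+\wV)$.\\
(iii) Let $t_*=\inf\{t:\|e^{-tP}\|\le1/2\}$, and let $U_\tau$ be an effective potential of $W-\tau$. Then
$$1/t_*\sim\inf_{\tau\in\R}\ \inf\spec(-\Delta+\re V+U_\tau).$$
\end{corollary}

For $\re V\ge0$, part (i) and Molchanov's criterion (see \cite{MS}) applied to $\wV$ give a necessary and sufficient condition for compactness of the resolvent.

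The proof has two ingredients. The first is an upper bound for $P^{1/2}$. We compare the resolvent kernel of $P$ pointwise with those of two self-adjoint operators, after removing the phase $e^{-i\psi}$. No cubes or Carleson measures appear, and this is why the constants are absolute. The second is that the form of $P$ becomes coercive when tested against $(1+i\eps\psi)f$. Multipliers of this kind were used by Almog and Helffer \cite{AH} for potentials with controlled derivatives; see also Wei \cite{WE} in one dimension. Writing a potential as a divergence plus a remainder is an idea of Maz'ya and Verbitsky \cite{MV}. We obtain $\psi$ for arbitrary $W$ from a double obstacle problem, penalized as in Lewy and Stampacchia \cite{LS}. To pass from $L^2$ to $L^p$ we adapt known methods, credited in Section 3.

We also ask the converse question, whether $\wV$ can be replaced by $|V|$. In general it cannot. There is a potential with $|V|\equiv1$ for which $T_1$ and $T_2$ are unbounded on every $L^p$, and $T_3$ is unbounded for every $p<2$. The answer is positive under a complex form of the condition $B_q$.

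The letters $C$ and $c$ stand for positive constants that may change from line to line. In the $L^2$ theory they are absolute unless we say otherwise. We write $A\sim B$ when $cB\le A\le CB$.

Section 2 contains the preliminaries and the kernel estimates. The results above are proved in Section 3, and the converse question is treated in Section 4.

\section{Estimate of the kernels}
We first recall some facts on square roots (see \cite{HA}). If $\Lambda$ is maximal accretive, then so is $\Lambda^{1/2}$, its adjoint is $\Lambda^{*1/2}$, and $\dom\Lambda$ is a core for it. For $f\in\dom\Lambda$,
\begin{equation}\label{bal}
\Lambda^{1/2}f=\lim_{\eps\to0}\Lambda^{[\eps]}f,\qquad
\Lambda^{[\eps]}=\frac1\pi\int_\eps^\infty\big(1-(1+t\Lambda)^{-1}\big)\frac{dt}{t^{3/2}} .
\end{equation}
Since $\|f-(1+t\Lambda)^{-1}f\|\le\min(t\|\Lambda f\|,2\|f\|)$, this gives
\begin{equation}\label{mom}
\|\Lambda^{1/2}(1+t\Lambda)^{-1}\|\le Ct^{-1/2}.
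\end{equation}
If $\Lambda$ is self-adjoint, then $\|\Lambda^{[\eps]}f\|\le\|\Lambda^{1/2}f\|$ on $\dom\Lambda^{1/2}$.

Let $\Lambda_k$ and $\Lambda$ be maximal accretive on $L^2(\Omega_k)$ and $L^2(\Omega)$, where the open sets $\Omega_k$ increase to $\Omega$ or are equal to it. We write $\Lambda_k\to\Lambda$ if, for all $t>0$, the operators $(1+t\Lambda_k)^{-1}\chi_{\Omega_k}$ and their adjoints converge strongly to $(1+t\Lambda)^{-1}$ and its adjoint. The next two lemmas reduce our problem to bounded potentials on a ball.

\begin{lemma}\label{lFK}
Assume (\ref{acc}).\\
(a) Formula (\ref{FK}) defines a strongly continuous contraction semigroup on $L^2$, and $P^*=-\Delta+\overline V$.\\
(b) $-\Delta+(1-\frac1k)V\to P$.\\
(c) Let $\delta>0$. Suppose the locally bounded potentials $V_k$ satisfy (\ref{acc}) with this $\delta$, and $V_k\to V$ in $L^1_{loc}$. Let $P_k$ be $-\Delta+V_k$ on $B(0,k)$ with the Dirichlet condition. Then $P_k\to P$.
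\end{lemma}
\begin{proof}
For $F\in L^1_{loc}$ and a ball $B$ we have $\int\E_x\int_0^t|F\chi_B|(X_s)\,ds\,dx=t\|F\|_{L^1(B)}$. So for a.e.\ $x$, almost surely, $\int_0^t|F(X_s)|ds<\infty$ for all $t$. In particular $Z_t=\exp(-\int_0^tV(X_s)ds)$ is well defined, and $Z_t\to1$ as $t\to0$. If $V_k\to V$ in $L^1_{loc}$, then $\sum|V_k-V|\in L^1_{loc}$ along a subsequence. Along it,
$$Z^k_t:=\exp\Big(-\int_0^tV_k(X_s)ds\Big)\chi_{\{|X_s|<k\text{ for }s\le t\}}\longrightarrow Z_t\quad\text{almost surely}.$$
We abbreviate $\E_x[Zf(X_t)]$ to $\E[Z;f](x)$.

(a) Condition (\ref{acc}) is preserved by translations and averages of $V$, hence by mollification. Let $V_k$ be mollifications of $V$. By the classical Feynman--Kac formula, $\E[|Z^k_t|;\,\cdot\,]$ is the Dirichlet semigroup of $-\Delta+\re V_k$ on $B(0,k)$, which is a contraction. Fatou's lemma gives
\begin{equation}\label{con}
\big\|\E[|Z_t|;|f|]\big\|_2\le\|f\|_2 .
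\end{equation}
The semigroup law follows from the Markov property, and the formula for the adjoint from time reversal. For $f\in C_c$, the inequality $|z-1|\le|z|-1+2\min(|z-1|,1)$ and (\ref{con}) give
$$|\langle e^{-tP}f-e^{t\Delta}f,f\rangle|\le\|f\|_2^2-\langle e^{t\Delta}|f|,|f|\rangle+2\|f\|_\infty\int\E_x\min(|Z_t-1|,1)\,|f|\,dx .$$
The right side tends to $0$ with $t$. Hence $\langle e^{-tP}f,f\rangle\to\|f\|_2^2$, which for contractions implies $e^{-tP}f\to f$.

For (b) and (c) it suffices, by the Laplace transform, to show that the semigroups converge strongly; the adjoints are of the same form. In (b) the weights are bounded by $1+|Z_t|$, so (\ref{con}) and dominated convergence apply.

In (c) we may assume $\delta\le1/2$, and it is enough to argue along subsequences as above. Let $r=1/(1-\delta)$. Then $rV$ and $rV_k$ satisfy (\ref{acc}) with $\delta=0$. So (\ref{con}) gives $\|\E[|Z^k_t-Z_t|^r;|f|]\|_2\le4\|f\|_2$. For $N>0$ it follows that
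$$\big\|\E[|Z_t^k-Z_t|;|f|]\big\|_2\le\big\|\E[\min(|Z_t^k-Z_t|,N);|f|]\big\|_2+4N^{1-r}\|f\|_2 .$$
Let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{llim}
Suppose $\Lambda_k\to\Lambda$.\\
(a) For $f\in\dom\Lambda$ there are $f_k\in\dom\Lambda_k$ with $f_k\to f$ and $\Lambda_k^{1/2}f_k\to\Lambda^{1/2}f$.\\
(b) Suppose also that $\Gamma_k\to\Gamma$ on the same sets, and $\|\Gamma_k^{1/2}f\|\le K\|\Lambda_k^{1/2}f\|$ for all $f\in\dom\Lambda_k$. Then $\dom\Lambda^{1/2}\subset\dom\Gamma^{1/2}$ and $\|\Gamma^{1/2}f\|\le K\|\Lambda^{1/2}f\|$.
\end{lemma}
\begin{proof}
(a) Take $f_k=(1+\Lambda_k)^{-1}\chi_{\Omega_k}(1+\Lambda)f$. Then $f_k\to f$ and $\Lambda_kf_k$ is bounded. Apply dominated convergence in (\ref{bal}).

(b) Let $f\in\dom\Lambda$ and $g\in\dom\Gamma^*$. Choose $f_k$ and $g_k$ by (a), for $\Lambda$ and $\Gamma^*$ respectively. Then
$$|\langle f,\Gamma^{*1/2}g\rangle|=\lim|\langle\Gamma_k^{1/2}f_k,g_k\rangle|\le K\|\Lambda^{1/2}f\|\,\|g\|.$$
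The claim follows because $\dom\Gamma^*$ and $\dom\Lambda$ are cores for the square roots.
\end{proof}

Now let $\Omega$ be a ball, $\re V\in C^\infty(\overline\Omega)$ and $W\in L^\infty(\Omega)$, and let (\ref{acc}) hold on $C_c^\infty(\Omega)$. Denote by $P_\Omega$ the operator $-\Delta+V$ with domain $H^2\cap H^1_0(\Omega)$. We use the ground state transform (see \cite[Chapter 4]{DA}). Let $\lambda_0\ge0$ be the first Dirichlet eigenvalue of $-\Delta+\re V$, and $h>0$ its eigenfunction. Then $h\in C^\infty(\overline\Omega)$, and $\nabla h\ne0$ on $\partial\Omega$ by Hopf's lemma. Put $dm=h^2dx$. The unitary map $f\mapsto u=f/h$ from $L^2(\Omega)$ to $L^2(m)$ carries $P_\Omega$ to
$$L=A+\lambda_0+iW,\qquad Au=-h^{-2}\dv(h^2\nabla u).$$
Here $A$ is the self-adjoint operator of the form $\cE(u)=\int|\nabla u|^2dm$. Its form domain is $\cD=h^{-1}H^1_0(\Omega)$, the closure of $C_c^\infty(\Omega)$, and
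\begin{equation}\label{gs}
\fa(f)=\cE(f/h)+\lambda_0\|f\|_2^2 .
\end{equation}
We have $C^\infty(\overline\Omega)\subset\dom A$ and $A1=0$. The space $\cD$ is stable under composition with Lipschitz functions, and $e^{-tA}$ is a Markov semigroup. Norms and inner products without a subscript refer to $L^2(m)$ whenever $A$ or $L$ is involved.

The next lemma constructs the function $\psi$.

\begin{lemma}\label{lpsi}
(a) Every real $W\in L^1_{loc}(\R^n)$ has an effective potential for which $|\mu|\le|W|$ and
\begin{equation}\label{cac}
\int|\nabla\psi|^2|\eta|^2\le4\int|\nabla\eta|^2+2\int|W||\eta|^2,\qquad\eta\in C_c^\infty(\R^n).
\end{equation}
(b) For real $W\in L^\infty(\Omega)$ there are real $\psi\in\dom A$ and $\mu$ with $W=A\psi+\mu$, $|\psi|\le1$, $|\mu|\le|W|$ and $\psi\mu\ge\frac12|\mu|$.
\end{lemma}
\begin{proof}
Put $\theta(s)=\min\{1,(2s-1)^+\}$ and $\Theta(s)=\int_s^\infty(1-\theta)$. For (b), consider on the real elements of $\cD$ the convex continuous functional
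$$\tfrac12\cE(\psi)+\int\big(W^+\Theta(\psi)+W^-\Theta(-\psi)\big)dm .$$
It does not increase when $\psi$ is truncated at $\pm1$. So it has a bounded minimizing sequence, and a minimizer with $|\psi|\le1$. The Euler equation is $A\psi=W-\mu$, where
$$\mu=W^+\theta(\psi)-W^-\theta(-\psi).$$
Clearly $|\mu|\le|W|$ and $|W-\mu|\le|W|$. Also $\psi>1/2$ where $\mu>0$, and $\psi<-1/2$ where $\mu<0$. This proves (b).

For (a), make the same construction on $H^1_0(B(0,k))$, with Lebesgue measure and with $W\chi_{\{|W|\le k\}}$ in place of $W$. Test the equation for the resulting $\psi_k$ against $\psi_k|\eta|^2$. This gives (\ref{cac}) for $\psi_k$ when $k$ is large. A subsequence therefore converges weakly in $H^1_{loc}$ and a.e. The equation passes to the limit by dominated convergence, and (\ref{cac}) by lower semicontinuity.
\end{proof}

We come to the kernels. Fix any real $\psi\in C^\infty(\overline\Omega)$ for which $A\psi$ is bounded, and put
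\begin{equation}\label{Y}
w=e^{-i\psi},\qquad Y=\lambda_0+|\nabla\psi|^2+|W-A\psi| .
\end{equation}
Then $Lw=\{\lambda_0+|\nabla\psi|^2+i(W-A\psi)\}w$, so $|Lw|\le Y$. For $t>0$ let
$$S_t=(1+tA)^{-1},\qquad R_t=(1+tL)^{-1},\qquad Q_t=(1+t(A+Y))^{-1}.$$
With respect to $m$, the operator $S_t$ has a kernel $s_t\ge0$, and $\int s_t(x,y)dm(y)=1$. Trotter's formula gives $|R_tu|\le S_t|u|$ and $0\le Q_t|u|\le S_t|u|$. Hence $R_t$ has a kernel $\kappa_ts_t$ with $|\kappa_t|\le1$, and $Q_t$ has a kernel $q_t$ with $0\le q_t\le s_t$. For $v\ge0$ define
$$\sigma_t=1-Q_t1,\qquad G_tv(x)=\int\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2s_t(x,y)\,dm(y).$$

\begin{lemma}\label{lk1}
For all $t>0$ we have $|w-R_tw|\le3\sigma_t$.
\end{lemma}

\begin{lemma}\label{lk2}
For $0\le v\in L^2(m)$ and $t>0$,
\begin{equation}\label{pt}
\big|(1-R_t)(vw)-w(1-S_t)v\big|\le21\,G_tv+18\,(S_t-Q_t)v .
\end{equation}
\end{lemma}

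\begin{lemma}\label{lk3}
For $v\in\cD$ with $\inf v>0$,
$$\Big\|\int_0^\infty G_tv\,\frac{dt}{t^{3/2}}\Big\|\le C\cE(v)^{1/2}.$$
\end{lemma}

\begin{remark}
The right side of (\ref{pt}) involves only the self-adjoint operators $A$ and $A+Y$. All the cancellation that is needed lies in the term $(1-S_t)v$, and no smoothness of $\kappa_t$ is used.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lk1}]
Let $\phi=w-R_tw$. Then $|\phi|\le2$, $\phi\in\dom A$ and $\phi+tL\phi=tLw$. For $r>0$,
$$|\phi|-S_r|\phi|\le\re\big(\overline{\sgn\phi}\,(\phi-S_r\phi)\big).$$
Pair this with $0\le\eta\in\cD$, divide by $r$ and let $r\to0$. We obtain Kato's inequality $\cE(|\phi|,\eta)\le\re\langle\overline{\sgn\phi}\,A\phi,\eta\rangle$. Since $\lambda_0\ge0$ and $|Lw|\le Y$, it follows that
$$\langle|\phi|,\eta\rangle+t\cE(|\phi|,\eta)\le t\langle Y,\eta\rangle .$$
On the other hand $\sigma_t+tA\sigma_t=tY(1-\sigma_t)$. Take $\eta=(|\phi|-3\sigma_t)^+$ and subtract. We get
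$$\|\eta\|^2+t\cE(\eta)\le t\int Y(3\sigma_t-2)\,\eta\,dm .$$
Where $\eta>0$ we have $3\sigma_t<|\phi|\le2$. So the right side is at most $0$, and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lk2}]
Fix $x$. Write $\alpha=v(x)$, $\beta=v(y)$, $\gamma=(\sqrt\alpha-\sqrt\beta)^2$ and $d=w(x)-\kappa_t(x,y)w(y)$. All integrals below are in $y$, with respect to $m$. The expression inside the modulus in (\ref{pt}) equals
$$\int\beta\,d\,s_t=\alpha\int d\,s_t+\int(\beta-\alpha)\,d\,s_t .$$
By Lemma \ref{lk1}, $|\int d\,s_t|\le3\sigma_t(x)$. Since $|w|=1$ and $|\kappa_t|\le1$, we have $|d|\le2$ and $|d|^2\le2\re(\overline{w(x)}\,d)$. Thus $\int|d|^2s_t\le6\sigma_t(x)$. Moreover
$$|\beta-\alpha||d|\le(\gamma+2\sqrt{\alpha\gamma})|d|\le3\gamma+\alpha|d|^2 .$$
So the left side of (\ref{pt}) is at most $3G_tv+9v\sigma_t$. Finally $\alpha\le2\beta+2\gamma$, which gives
$$v\sigma_t=\int\alpha\,(s_t-q_t)\le2(S_t-Q_t)v+2G_tv .\qedhere$$
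\end{proof}

\begin{proof}[Proof of Lemma \ref{lk3}]
Let $\rho$ be the Schwartz function with $e^{-s^2-s/2}=\int e^{i\tau s}\rho(\tau)d\tau$. Note that $\int\rho=1$. For $\alpha,\beta>0$ and $s=\log(\beta/\alpha)$,
$$\sqrt{\alpha\beta}=\beta e^{-s/2}\ge\beta e^{-s^2-s/2}=\int\alpha^{-i\tau}\beta^{1+i\tau}\rho(\tau)d\tau .$$
Therefore
$$(\sqrt\alpha-\sqrt\beta)^2\le(\beta-\alpha)+2\int\alpha^{-i\tau}\big(\alpha^{1+i\tau}-\beta^{1+i\tau}\big)\rho(\tau)d\tau,$$
where the integral is real. Put $\alpha=v(x)$ and $\beta=v(y)$. Integrating against $s_t(x,y)dm(y)$ and then in $t$, we find
$$0\le\frac1\pi\int_\eps^\infty G_tv\,\frac{dt}{t^{3/2}}\le-A^{[\eps]}v+2\int v^{-i\tau}A^{[\eps]}(v^{1+i\tau})\rho(\tau)d\tau .$$
By the chain rule, $\|A^{[\eps]}(v^{1+i\tau})\|^2\le\cE(v^{1+i\tau})=(1+\tau^2)\cE(v)$. So the right side has norm at most $C\cE(v)^{1/2}$. Let $\eps\to0$.
\end{proof}

\section{Proof of main results}
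We begin with the operator $P_\Omega$ of Section 2, and pass to $\R^n$ afterwards.

\begin{proposition}\label{p1}
Let $f\in H^2\cap H^1_0(\Omega)$.\\
(i) We have $\fa(f)^{1/2}+\|P_\Omega^{*1/2}f\|_2\le C\|P_\Omega^{1/2}f\|_2$.\\
(ii) Suppose $\delta>0$ and $W=-\Delta\psi+\mu$, where $\psi\in C^\infty(\overline\Omega)$ is real, $|\psi|\le1$ and $\psi\mu\ge\frac14|\mu|$. Then, with constants depending only on $\delta$,
$$\|P_\Omega^{1/2}f\|_2^2\sim\fa(f)+\int(|\nabla\psi|^2+|\mu|)|f|^2dx .$$
\end{proposition}

The proposition rests on two lemmas, an upper bound and a coercivity estimate.

\begin{lemma}\label{lup}
Let $\psi$ and $Y$ be as in (\ref{Y}). Every $u\in\cD$ belongs to the domains of $L^{1/2}$ and $L^{*1/2}$, and
$$\|L^{1/2}u\|^2+\|L^{*1/2}u\|^2\le C\Big(\cE(u)+\int Y|u|^2dm\Big).$$
\end{lemma}
\begin{proof}
Let $v\in\cD$ with $\inf v>0$. Integrating (\ref{pt}) in $t$ gives
$$|L^{[\eps]}(vw)|\le|A^{[\eps]}v|+\frac{21}\pi\int_0^\infty G_tv\,\frac{dt}{t^{3/2}}+18\big((A+Y)^{[\eps]}-A^{[\eps]}\big)v .$$
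By Lemma \ref{lk3} and the self-adjointness of $A$ and $A+Y$,
$$\|L^{[\eps]}(vw)\|^2\le C\Big(\cE(v)+\int Y|v|^2dm\Big).$$
Adding small constants, we extend this to all $v\ge0$ in $\cD$. Splitting the real and imaginary parts into positive and negative parts, we extend it to all $v\in\cD$.

For $u\in\dom L$ take $v=\overline wu$, and note that $\cE(v)\le2\cE(u)+2\int Y|u|^2dm$. Letting $\eps\to0$ gives the estimate for $L^{1/2}u$. It extends to $\cD$, since $\dom L=\dom A$ is dense in $\cD$ and $L^{1/2}$ is closed. For $L^*$, replace $W$ and $\psi$ by $-W$ and $-\psi$.
\end{proof}

\begin{lemma}\label{lco}
Let $\omega=1$ or $\omega=h^2$. Suppose $W=-\omega^{-1}\dv(\omega\nabla\psi)+\mu$, where $\psi\in C^\infty(\overline\Omega)$ is real, $|\psi|\le1$, $\mu$ is bounded and $\psi\mu\ge\frac14|\mu|$. Put $U=|\nabla\psi|^2+|\mu|$. Let $u\in H^1_0(\Omega)$ or $u\in\cD$ respectively, and $g=(1+i\eps\psi)u$ with $\eps>0$. Then
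$$\re\int\big(\nabla u\cdot\nabla\overline g+iWu\overline g\big)\omega\,dx\ge\int\Big((1-3\eps)|\nabla u|^2+\frac\eps4U|u|^2\Big)\omega\,dx .$$
\end{lemma}
\begin{proof}
By density we may assume $u\in C_c^\infty(\Omega)$. The left side equals
$$\int\big(|\nabla u|^2+\eps\nabla\psi\cdot\im(\overline u\nabla u)+\eps W\psi|u|^2\big)\omega\,dx,$$
and integration by parts gives
$$\int W\psi|u|^2\omega\,dx=\int\big((|\nabla\psi|^2+\psi\mu)|u|^2+2\psi\nabla\psi\cdot\re(\overline u\nabla u)\big)\omega\,dx .$$
The two mixed terms together have modulus at most $3\eps|\nabla\psi||u||\nabla u|$, which is at most $\frac34\eps|\nabla\psi|^2|u|^2+3\eps|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Step 1. We prove (i) when $W$ has the form in Lemma \ref{lco} with $\omega=h^2$. Then $Y=\lambda_0+U$. Put $N(u)^2=\cE(u)+\int Y|u|^2dm$. Let $u=f/h$ and $g=(1+i\psi/4)u$, so that $N(g)\le CN(u)$. By Lemmas \ref{lco} and \ref{lup},
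$$\tfrac1{16}N(u)^2\le\re\langle Lu,g\rangle=\re\langle L^{1/2}u,L^{*1/2}g\rangle\le C\|L^{1/2}u\|\,N(u).$$
Hence $N(u)\le C\|L^{1/2}u\|$. Now (i) follows from (\ref{gs}) and Lemma \ref{lup}.

Step 2. We prove (i) in general. Take $\psi$ and $\mu$ from Lemma \ref{lpsi}(b), and put $\psi_k=e^{-A/k}\psi$. Then $|\psi_k|\le1$ and $\|A\psi_k\|_\infty\le\|A\psi\|_\infty$. By elliptic regularity, $h\psi_k$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$. Since $\nabla h\ne0$ there, $\psi_k\in C^\infty(\overline\Omega)$. Set
$$W_k=A\psi_k+\mu\chi_{\{\psi_k\mu\ge|\mu|/4\}}.$$
Step 1 applies to $W_k$. These functions are uniformly bounded, and converge to $W$ a.e.\ along a subsequence. By the resolvent identity, $A+\lambda_0+iW_k\to L$. Lemma \ref{llim}(b) gives (i).

Step 3. We prove (ii). Put $U=|\nabla\psi|^2+|\mu|$ and $N_0(f)^2=\fa(f)+\int U|f|^2dx$. For $f\in C_c^\infty(\Omega)$, choose a real $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the support of $f$. On that support,
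$$|W-A(\zeta\psi)|=|\mu+2h^{-1}\nabla h\cdot\nabla\psi|\le U+h^{-2}|\nabla h|^2 .$$
Also $f\nabla h/h=\nabla f-h\nabla(f/h)$. So (\ref{gs}) and (\ref{acc}) give $\|f\nabla h/h\|_2^2\le4\delta^{-1}\fa(f)$. Lemma \ref{lup}, applied with $\zeta\psi$, now yields
$$\|P_\Omega^{1/2}f\|_2+\|P_\Omega^{*1/2}f\|_2\le C\delta^{-1/2}N_0(f).$$
By density this holds for all $f\in H^1_0(\Omega)$.

For the reverse inequality let $f\in H^2\cap H^1_0$ and $g=(1+i\delta\psi/4)f$. By (\ref{gs}), $N_0(g)\le CN_0(f)$. Lemma \ref{lco} with $\omega=1$ gives
$$\re\int P_\Omega f\,\overline g\,dx\ge\fa(f)-\frac{3\delta}4\|\nabla f\|_2^2+\frac\delta{16}\int U|f|^2dx\ge\frac\delta{16}N_0(f)^2 .$$
The left side is at most $\|P_\Omega^{1/2}f\|_2\|P_\Omega^{*1/2}g\|_2$. Hence $N_0(f)\le C\delta^{-3/2}\|P_\Omega^{1/2}f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $\delta>0$. Let $V_k$ be mollifications of $V$, which satisfy (\ref{acc}) with the same $\delta$. By Lemma \ref{lFK}(c), the Dirichlet operators on $B(0,k)$ with potentials $V_k$, $\overline{V_k}$ and $\re V_k$ converge to $P$, $P^*$ and $-\Delta+\re V$. Proposition \ref{p1}(i) and Lemma \ref{llim}(b) give the first inequality. Exchanging $V$ and $\overline V$ shows that the domains are equal.

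For $f\in\dom P$ take $f_k$ from Lemma \ref{llim}(a). Then $\delta\|\nabla f_k\|_2^2\le C\|P_k^{1/2}f_k\|_2^2$. So $f\in H^1$ and the gradient estimate holds. It extends to $\dom P^{1/2}$ because $\dom P$ is a core.

If $\delta=0$, then $(1-\frac1k)V$ satisfies (\ref{acc}) with $\delta=1/k$. The constant in the first inequality does not depend on $\delta$, so Lemmas \ref{lFK}(b) and \ref{llim}(b) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The existence of $U$ is Lemma \ref{lpsi}(a). Let $\psi$ and $\mu$ be as in Definition \ref{d1}, and let $\varphi_k$ be standard mollifiers. Put
$$\psi_k=\psi*\varphi_k,\qquad\mu_k=\mu\chi_{\{|\mu|\le k,\ \psi_k\mu\ge|\mu|/4\}},$$
$$V_k=(\re V)*\varphi_k+i(\mu_k-\Delta\psi_k),\qquad\wV_k=(\re V)*\varphi_k+|\nabla\psi_k|^2+|\mu_k| .$$
We have $\psi_k\to\psi$ a.e.\ and in $H^1_{loc}$, and $\Delta\psi\in L^1_{loc}$. Hence $V_k\to V$ and $\wV_k\to\wV$ in $L^1_{loc}$. All these potentials satisfy (\ref{acc}) with the same $\delta$. By Proposition \ref{p1}(ii), the square roots of the Dirichlet operators $-\Delta+V_k$ and $-\Delta+\wV_k$ on $B(0,k)$ have uniformly equivalent norms on $H^2\cap H^1_0$. Now apply Lemma \ref{lFK}(c), and Lemma \ref{llim}(b) in both directions. Formula (\ref{main}) follows from (\ref{sa}).
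\end{proof}

For Theorem \ref{t3}(i) we adapt the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, which was developed further in \cite{CJLL,OU}. For (ii) we use the conjugation argument of Coifman, Rochberg and Weiss \cite{CRW} and the following theorem. Let $M$ be the Hardy--Littlewood maximal operator, $M_2f=M(|f|^2)^{1/2}$, and
$$\mathcal M_Tf(x)=\sup_{Q\ni x}\ \esssup_Q|T(f\chi_{\R^n\setminus3Q})|,$$
where $Q$ runs over cubes.

\begin{theorem}[Lerner \cite{LE}]\label{tL}
Let $T$ be a linear operator such that $T$ and $\mathcal M_T$ are of weak type $(2,2)$ with norms at most $K$. For each compactly supported $f\in L^2$ there is a family $\mathcal S$ of cubes, with pairwise disjoint subsets $E_Q\subset Q$ of measure at least $c_n|Q|$, such that a.e.
$$|Tf|\le C_nK\sum_{Q\in\mathcal S}\Big(\frac1{|Q|}\int_Q|f|^2\Big)^{1/2}\chi_Q .$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t3}]
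Put $\Lambda=P^{1/2}$ and $Df=(\nabla f,\wV^{1/2}f)$. Since $U$ is also an effective potential of $-W$, (\ref{main}) gives $\|Df\|_2\sim\|\Lambda f\|_2\sim\|\Lambda^*f\|_2$. So $\Lambda$ and $\Lambda^*$ are injective with dense ranges, and $D\Lambda^{-1}$ and $D\Lambda^{*-1}$ extend boundedly to $L^2$. The operators $-T_3$ and $\widetilde T_2$ are understood as the components of $T=(D\Lambda^{*-1})^*$. By (\ref{FK}) and subordination,
\begin{equation}\label{poi}
|e^{-y\Lambda}f|\le p_y*|f|,\qquad y>0,
\end{equation}
where $p_y$ is the Poisson kernel.

Step 1. We prove (i). By symmetry, interpolation and duality, it suffices to prove the weak type bound for $D\Lambda^{-1}$. Let $f\in L^1\cap L^2$ and $\lambda,\eps,r>0$, and put $j_r(z)=z/\max(|z|,r)$. The equation
$$\eps u_r+\Lambda u_r+\lambda j_r(u_r)=f$$
has a solution $u_r\in\dom\Lambda$. Indeed, $z\mapsto z-rj_r(z)$ is $1$-Lipschitz, so the map
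$$u\mapsto(\eps+\lambda/r+\Lambda)^{-1}\big(f+(\lambda/r)(u-rj_r(u))\big)$$
is a strict contraction of $L^2$.

For $s>0$, $j_s$ is the gradient of the convex function $\Phi(z)=\int_0^{|z|}\min(t/s,1)dt$. By (\ref{poi}) and Jensen's inequality, $\int\Phi(e^{-y\Lambda}u)\le\int\Phi(u)$. Convexity then gives $\re\langle u-e^{-y\Lambda}u,j_s(u)\rangle\ge0$. Hence $\re\langle\Lambda u,j_s(u)\rangle\ge0$ on $\dom\Lambda$. Pair the equation with $u_r$, with $j_r(u_r)$, and with $j_s(u_r)$ where $s\to0$. For $g_r=\lambda j_r(u_r)$ we get
$$\eps\|u_r\|_2\le\|f\|_2,\qquad\|g_r\|_2\le\|f\|_2,\qquad\|g_r\|_1\le\|f\|_1 .$$
Thus $u_r$ is bounded in $\dom\Lambda\subset H^1$. Along a sequence $r\to0$ we have $u_r\to u$ weakly in $\dom\Lambda$ and a.e., and $g_r\to g$ weakly in $L^2$. Note that $|g_r|\le\lambda$, with equality where $|u_r|\ge r$. By lower semicontinuity and Fatou's lemma,
$$f=(\eps+\Lambda)u+g,\qquad\|g\|_2^2\le\lambda\|f\|_1,\qquad|\{u\ne0\}|\le\|f\|_1/\lambda .$$
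Now $D(\eps+\Lambda)^{-1}f=Du+D(\eps+\Lambda)^{-1}g$. The first term vanishes a.e.\ on $\{u=0\}$, and the second has $L^2$ norm at most $C\|g\|_2$. Therefore
$$|\{|D(\eps+\Lambda)^{-1}f|>\lambda\}|\le C\|f\|_1/\lambda .$$
As $\eps\to0$, $\Lambda(\eps+\Lambda)^{-1}f\to f$ in $L^2$, because $\Lambda$ has dense range. This proves (i).

Step 2. From here on the constants may depend on $n$. Let $Q$ be a cube with center $x_Q$ and side $l$, and let $F\in L^2(\R^n;\mathbb C^{n+1})$ vanish on $3Q$. We claim that
\begin{equation}\label{sub}
\esssup_Q|TF|\le C\,(p_l*|TF|)(x_Q).
\end{equation}
By approximation in $L^2$, we may assume that $F_1,\dots,F_n\in C_c^\infty$ and $\wV^{1/2}F_{n+1}\in L^2$. Then $\phi=\wV^{1/2}F_{n+1}-\sum_{j\le n}\partial_jF_j$ lies in $L^2$ and vanishes on $3Q$. The function $z=TF$ satisfies $\langle z,\Lambda^*g\rangle=\langle F,Dg\rangle=\langle\phi,g\rangle$ for $g\in\dom\Lambda^*$. So $z\in\dom\Lambda\subset H^1$ and $\Lambda z=\phi$.

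By (\ref{poi}), $|z|-p_y*|z|\le|z-e^{-y\Lambda}z|$. Dividing by $y$ and letting $y\to0$ gives $(-\Delta)^{1/2}|z|\le|\phi|$. The Laplacian in $\R^{n+1}$ of $Z(x,y)=(p_{|y|}*|z|)(x)$ is the measure on $\{y=0\}$ with density $-2(-\Delta)^{1/2}|z|$. Hence $Z$ is subharmonic in the interior of $3Q\times\R$. For $\xi\in Q$ and $0<y<l$, the mean value inequality gives
$$Z(\xi,y)\le\frac C{l^{n+1}}\int_0^{2l}\int_{2Q}Z(x,s)\,dx\,ds\le C\,(p_l*|z|)(x_Q).$$
Letting $y\to0$ proves (\ref{sub}).

Step 3. We prove (ii). Apply (\ref{sub}) to $F-F\chi_{3Q}$, and use $\|p_l\|_2=Cl^{-n/2}$ and the $L^2$ bound for $T$. We obtain
$$\mathcal M_TF\le C\{M(TF)+M_2F\}.$$
So Theorem \ref{tL} applies to each component of $T$, and yields $\int|TF||g|\le C\int M_2F\,Mg$. By Muckenhoupt's theorem, $T$ is bounded on $L^p(\omega)$ for $2<p<\infty$ and $\omega\in A_{p/2}$, with a bound controlled by the $A_{p/2}$ constant.

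Let $b$ be real and bounded. By the John--Nirenberg inequality, the weights $e^{pb\re\zeta}$ lie uniformly in $A_{p/2}$ for complex $\zeta$ with $|\zeta|\le c_{n,p}/\|b\|_{\BMO}$. Hence $e^{\zeta b}Te^{-\zeta b}$ is uniformly bounded on $L^p$ in this disc. Its derivative at $\zeta=0$ is $[b,T]$, and Cauchy's estimate gives (ii). For general $b$, truncate the real and imaginary parts and use Fatou's lemma with $F\in L^\infty_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By (\ref{mom}), for $f\in\dom P^{1/2}$ and $u=(1+tP)^{-1}f$,
\begin{equation}\label{app}
\|f-u\|_2=t\|Pu\|_2\le Ct^{1/2}\|P^{1/2}f\|_2 .
\end{equation}
Together with (\ref{mom}), this shows that $P$ has compact resolvent exactly when $\dom P^{1/2}$ embeds compactly in $L^2$. The same is true of $-\Delta+\wV$, so (i) follows from Theorem \ref{t2}.

Let $\nu$ and $\lambda$ be the left and right sides of (ii). Applying $\|P^{1/2}f\|_2\ge c\lambda^{1/2}\|f\|_2$ twice gives $\nu\ge c\lambda$. If $\nu>0$, take $t=1/\nu$ in (\ref{app}). Then $\|u\|_2\le t\|Pu\|_2$, so $\|f\|_2\le C\nu^{-1/2}\|P^{1/2}f\|_2$. Hence $\nu\le C\lambda$.

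For (iii) let $\Psi=\inf\{\|(P-i\tau)f\|_2:\tau\in\R,\ \|f\|_2=1\}$. Wei \cite{WE} proved that $\|e^{-tP}\|\le e^{\pi/2-t\Psi}$ for every maximal accretive operator. So $\Psi\le C/t_*$. If $t_*<\infty$, then $\|(P-i\tau)^{-1}\|\le\int_0^\infty\|e^{-tP}\|dt\le2t_*$. Thus $\Psi\sim1/t_*$, and we apply (ii) to $V-i\tau$.
\end{proof}

\section{The Converse Result}
In this section $\re V\ge0$. Theorems \ref{tA} and \ref{tB} are stated in terms of the size of $V$, so it is natural to ask whether $|V|$ can take the place of $\wV$. The following example shows that it cannot, even though its modulus lies in every $B_q$. It also shows that the range of $p$ for $T_3$ in Theorem \ref{t3}(i) is sharp.

\begin{theorem}\label{t4}
Let $n\ge2$. There is a potential with values in $\{i,-i\}$ such that $T_1$ and $T_2$ are unbounded on $L^p$ for all $1<p<\infty$, and $T_3$ is unbounded for all $1<p<2$.
\end{theorem}
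\begin{proof}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$, and put $V_0=i\chi_{\{|x'|<1\}}$ and $P_0=-\Delta+V_0$. Choose disjoint balls $B(z_k,k)$. For $|x|<k$, let $V(z_k+x)=i$ if $|x'|<1$, and $V(z_k+x)=i\sgn\sin(kx_1)$ otherwise. Let $V=i$ outside these balls. Then $V_k=V(z_k+\cdot)$ tends to $V_0$ weak$^*$ in $L^\infty$. For $\phi\in L^2$ the functions $(1+t(-\Delta+V_k))^{-1}\phi$ are bounded in $H^2$. By Rellich's theorem they converge in $H^1_{loc}$ to $(1+tP_0)^{-1}\phi$. So $L^p$ bounds for $(1+tP)^{-1}$ or $\nabla(1+tP)^{-1}$ are inherited by $P_0$.

The operators $(1+tP)^{-1}$ are contractions on $L^p$, so (\ref{mom}) holds there too. If $T_1$ or $T_2$ were bounded on $L^p$, then $P^{-1}$ or $P^{-1/2}$ would be, and $\|(1+tP)^{-1}\|_{p\to p}\le Ct^{-1/2}$ for $t\ge1$. With $t=R^2$ we would have
$$\|f\|_p\le C\big(R^{-1}\|f\|_p+R\|P_0f\|_p\big).$$
For large $R$ this fails for a bump function of width $R$ supported in $\{|x'|>1\}$.

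The transpose of $T_3$ is $-\nabla P^{-1/2}$. If this were bounded on $L^p$ for some $p>2$, we would get in the same way
\begin{equation}\label{ce}
\|\nabla f\|_p\le C\big(R^{-1}\|f\|_p+R\|P_0f\|_p\big)
\end{equation}
for compactly supported $f\in W^{2,\infty}$. Let $g(x')$ be the radial solution of $P_0g=0$ with $g(0)=1$. It is nonconstant in the unit disc, and equals $\alpha+\beta\log|x'|$ outside. Take $f=g(x')\eta_1(x'/R)\eta_2(x''/R)$, where $\eta_1,\eta_2\in C_c^\infty$ equal $1$ near the origin. The left side of (\ref{ce}) is at least $cR^{(n-2)/p}$, and the right side is at most $CR^{n/p-1}\log R$. This is impossible for large $R$.
\end{proof}

Theorem \ref{t2} tells us exactly when no such cancellation occurs. From now on $U$ is the effective potential of Lemma \ref{lpsi}(a), and constants may depend on $V$.

\begin{theorem}\label{t5}
$T_2$ is bounded on $L^2$ if and only if
\begin{equation}\label{tr}
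\int|V||f|^2\le C\int\big(|\nabla f|^2+\wV|f|^2\big),\qquad f\in C_c^\infty(\R^n).
\end{equation}
In that case $\|P^{1/2}f\|_2\sim\|(-\Delta+|V|)^{1/2}f\|_2$, and the estimates of Theorem \ref{t3} hold for $T_2$, with constants depending also on the one in (\ref{tr}).
\end{theorem}
\begin{proof}
Boundedness of $T_2$ means that $\||V|^{1/2}f\|_2\le C\|P^{*1/2}f\|_2$. By (\ref{main}) and Remark \ref{r1}, this is equivalent to (\ref{tr}). By (\ref{cac}) we always have $\int\wV|f|^2\le4\int(|\nabla f|^2+|V||f|^2)$, which gives the equivalence of norms. The proof of Theorem \ref{t3} now applies with $Df=(\nabla f,|V|^{1/2}f)$.
\end{proof}

\begin{corollary}\label{c2}
Let $n\ge3$ and $0\not\equiv|V|\in B_q$ with $q>n/2$. Suppose there is $c_0>0$ such that every ball $B$ contains a ball $B'$ with
$$\Big|\int_{B'}V\Big|\ge c_0\int_B|V| .$$
Then (\ref{tr}) holds. In particular it holds for every complex polynomial $V$ with $\re V\ge0$.
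\end{corollary}
\begin{proof}
Let $r(x)=\sup\{r:\int_{B(x,r)}|V|\le r^{n-2}\}$. By \cite[Section 1]{SH}, $0<r(x)<\infty$, equality holds at $r=r(x)$, and $r(y)\sim r(x)$ when $|x-y|\le Cr(x)$. So $\R^n$ is covered with bounded overlap by balls $B=B(x,r(x))$. It suffices to prove (\ref{tr}) with both integrals taken over such a ball.

By scaling we may assume $r(x)=1$. Then $\int_B|V|=1$. Since $B_q$ weights are doubling, $\|V\|_{L^q(2B)}\le C$. The H\"older and Sobolev inequalities give $\int_B|V||f|^2\le C\int_B(|\nabla f|^2+|f|^2)$. By Poincar\'e's inequality, it remains to show that $\wV\ge c$ on a subset of $B$ of measure at least $c$.

By H\"older's inequality, $B'$ has radius at least $c$, and there is $\eta\in C_c^\infty(B')$ with $0\le\eta\le1$, $|\nabla\eta|\le C$ and $|\int V\eta|\ge c_0/2$. Insert $V=\re V+i\mu-i\Delta\psi$ and integrate by parts. This gives $\int_BF\ge c$, where $F=\re V+|\mu|+|\nabla\psi|$. By Lemma \ref{lpsi}(a), $\|F\|_{L^s(B)}\le C$ with $s=\min(q,2)>1$. Hence $F\ge c$ on a subset of $B$ of measure at least $c$, and $\wV\ge c$ there.

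For polynomials of a given degree, both hypotheses follow from scaling and the equivalence of norms on a finite dimensional space.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} Y. Almog and B. Helffer, On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent, Comm. Partial Differential Equations 40 (2015), 1441--1466.
\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, Ann. Inst. Fourier 57 (2007), 1975--2013.
\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, Ann. of Math. 156 (2002), 633--654.
\bibitem{BA} J. Bailey, The Kato square root problem for divergence form operators with potential, J. Fourier Anal. Appl. 26 (2020).
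\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas, Commutators of Riesz transforms related to Schr\"odinger operators, J. Fourier Anal. Appl. 17 (2011), 115--134.
\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.
\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976), 611--635.
\bibitem{DA} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge Univ. Press, 1989.
\bibitem{DOY} X. T. Duong, E. M. Ouhabaz and L. Yan, Endpoint estimates for Riesz transforms of magnetic Schr\"odinger operators, Ark. Mat. 44 (2006), 261--275.
\bibitem{DY} X. T. Duong and L. Yan, Commutators of Riesz transforms of magnetic Schr\"odinger operators, Manuscripta Math. 127 (2008), 219--234.
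\bibitem{GHN} F. Gesztesy, S. Hofmann and R. Nichols, On stability of square root domains for non-self-adjoint operators under additive perturbations, Mathematika 62 (2016), 111--182.
\bibitem{GLP} Z. Guo, P. Li and L. Peng, $L^p$ boundedness of commutators of Riesz transforms associated to Schr\"odinger operator, J. Math. Anal. Appl. 341 (2008), 421--432; arXiv:0802.3128.
\bibitem{HA} M. Haase, The Functional Calculus for Sectorial Operators, Birkh\"auser, 2006.
\bibitem{KA} T. Kato, Fractional powers of dissipative operators, J. Math. Soc. Japan 13 (1961), 246--274.
\bibitem{LE} A. K. Lerner, On pointwise estimates involving sparse operators, New York J. Math. 22 (2016), 341--349.
\bibitem{LS} H. Lewy and G. Stampacchia, On the regularity of the solution of a variational inequality, Comm. Pure Appl. Math. 22 (1969), 153--188.
\bibitem{LI} J.-L. Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs, J. Math. Soc. Japan 14 (1962), 233--241.
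\bibitem{MS} V. Maz'ya and M. Shubin, Discreteness of spectrum and positivity criteria for Schr\"odinger operators, Ann. of Math. 162 (2005), 919--942.
\bibitem{MV} V. Maz'ya and I. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, Acta Math. 188 (2002), 263--302.
\bibitem{MC} A. McIntosh, On the comparability of $A^{1/2}$ and $A^{*1/2}$, Proc. Amer. Math. Soc. 32 (1972), 430--434.
\bibitem{MT} A. J. Morris and A. J. Turner, Solvability for non-smooth Schr\"odinger equations with singular potentials and square integrable data, J. Funct. Anal. 288 (2025).
\bibitem{OU} E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.
\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.
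\bibitem{SH} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, Ann. Inst. Fourier 45 (1995), 513--546.
\bibitem{SK} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, Math. Z. 247 (2004), 643--662.
\bibitem{SI} B. Simon, Functional Integration and Quantum Physics, Academic Press, 1979.
\bibitem{WE} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, Sci. China Math. 64 (2021), 507--518.
\end{thebibliography}

\end{document}
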